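# A short proof of self-improvement for very weak solutions of higher-order double phase systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiho proved that very weak solutions of higher-order double phase systems with lower-order terms are weak solutions with higher integrability. We give a short proof under the same hypotheses. We first move the lower-order terms into the leading coefficient. We then test with the classical Whitney truncation and integrate the resulting inequalities against one weight. This passes from below the natural exponent to above it in a single step, with no double phase Sobolev–Poincaré inequality, reverse Hölder inequality or Gehring lemma.

## 1. Introduction

### The theorem

Let $n\ge2$ and $m,N\ge1$. Let $\Omega\subset\mathbb R^n$ be open, let $\alpha>0$, and let $a:\Omega\to[0,\infty)$ be measurable. Assume

$$1<p\le q<\infty,\qquad \frac qp<1+\frac\alpha n,\qquad a(x)\le[a]_\alpha\big(a(y)+|x-y|^\alpha\big)\quad(x,y\in\Omega).\tag{1}$$

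Put $H(x,t)=t^p+a(x)t^q$. We consider $u\in W^{m,1}_{\rm loc}(\Omega;\mathbb R^N)$ satisfying

$$\sum_{|\sigma|\le m}\int_\Omega A_\sigma(x,u,\dots,D^mu)\cdot\partial^\sigma\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\mathbb R^N).\tag{2}$$

The $A_\sigma(x,\xi)$ are Carathéodory fields. Write $\xi_m=(\xi_\sigma)_{|\sigma|=m}$ and $r'=r/(r-1)$. For some $\nu>0$, a.e. $x$ and all $\xi$, assume

$$\sum_{|\sigma|=m}A_\sigma(x,\xi)\cdot\xi_\sigma\ge\nu\big(H(x,|\xi_m|)-f\big),\tag{3}$$

$$|A_\sigma(x,\xi)|\le g_{p,\ell}|\xi_m|^{p-1}+h_{p,\ell}+a^{1/q}\big(g_{q,\ell}\,a^{1/q'}|\xi_m|^{q-1}+h_{q,\ell}\big),\qquad \ell=|\sigma|.\tag{4}$$

Here $f$, $g_{r,\ell}$ and $h_{r,\ell}$ are nonnegative functions of $x$, with $g_{r,\ell}\in L^{s_{r,\ell}}_{\rm loc}$ and $h_{r,\ell}\in L^{t_{r,\ell}}_{\rm loc}$. Throughout, $r$ ranges over $\{p,q\}$. We assume $g_{r,m}\equiv1$, $t_{r,m}>r'$, and

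$$\max\Big\{\frac1{s_{r,\ell}}+\frac1{r'},\ \frac1{t_{r,\ell}}\Big\}<\min\Big\{1,\ \frac1{r'}+\frac{m-\ell}n\Big\}\qquad(0\le\ell<m).\tag{5}$$

These are exactly the hypotheses of Kaiho [K]. In the notation of that paper, $f=f_p+af_q$ and the right side of (5) is $1-1/(r_{m-\ell})^*$. We call $n,m,N,p,q,\alpha,[a]_\alpha,\nu,s_{r,\ell},t_{r,\ell}$ the *data*.

**Theorem.** *Assume (1) and (3)–(5). There is $\varepsilon\in(0,1)$, depending only on the data, with the following property. If $0\le\kappa\le\varepsilon$, $f\in L^{1+\kappa}_{\rm loc}(\Omega)$ and $u$ satisfies (2), then*

$$H(\cdot,|D^mu|)\in L^{1-\varepsilon}_{\rm loc}(\Omega)\quad\Longrightarrow\quad H(\cdot,|D^mu|)\in L^{1+\kappa}_{\rm loc}(\Omega).$$

If $f\in L^\beta_{\rm loc}$ with $\beta>1$, take $\kappa=\min\{\varepsilon,\beta-1\}$ and $\delta=1/(1+\kappa)\ge1-\varepsilon$. Then $H(\cdot,|D^mu|)\in L^\delta_{\rm loc}$ implies $H(\cdot,|D^mu|)\in L^{1/\delta}_{\rm loc}$. This is [K, Theorem 1.1], with the same dependence of $\delta$ on the parameters. The case $\kappa=0$ is [K, Corollary 1.1].

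### Earlier work

For standard growth, Meyers and Elcrat [ME] proved higher integrability of weak solutions. Very weak solutions of nonlinear systems were treated by Iwaniec and Sbordone [IS] and by Lewis [L], whose result is the case $a\equiv0$. Baasandorj, Byun and Kim [BBK] treated double phase systems with $m=1$, Hölder continuous $a$ and no lower-order terms. Related recent results concern parabolic double phase systems [KS] and Orlicz growth [SS].

The general result is due to Kaiho [K], and I know of no other proof of it. That proof constructs a truncation whose derivatives of every order $0,\dots,m$ are controlled in both phases. The construction uses weighted mean value polynomials and iterated and fractional maximal functions. The proof then establishes a Caccioppoli inequality, a double phase Sobolev–Poincaré inequality and a reverse Hölder inequality, and ends with Gehring's lemma.

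### What is new

The contribution here is the proof, which needs none of the ingredients just listed. It rests on two observations.

1. The lower-order terms can be removed before truncating, without losing the double phase structure (Lemma 1). Only the top derivative of the truncation then matters, and the classical construction controls it (Lemma 2).
2. The weight $w(t)=\min\{t^\kappa,kt^{-\varepsilon}\}$ handles both sides of the natural exponent at once. For finite $k$, the hypothesis makes every integral finite. Since $|tw'|\le\varepsilon w$, the errors can be absorbed uniformly in $k$. Letting $k\to\infty$ gives the theorem.

Several ideas are borrowed. Testing with Lipschitz truncations and integrating over the level is Lewis's method [L]. That truncation can replace Gehring's lemma is known from Faraco and Zhong [FZ] for quasiregular maps; see also [Sch]. Lemma 2 is the Calderón–Zygmund decomposition of a Sobolev function; compare [A]. The comparison of the two phases on small balls is standard and appears in [BBK, K]. Moving $a^{1/q}$ through a Riesz potential is as in [K, Section 3]. Apart from the four textbook facts in Section 2, everything we use is proved below.

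## 2. Notation and classical tools

Fix a ball $B=B(x_0,2R)\Subset\Omega$. It suffices to prove the conclusion on $B(x_0,R)$. The letter $C$ denotes constants depending **only on the data**, and in particular not on $\varepsilon$ or $\kappa$. We write $\langle z\rangle_Q$ for the mean of $z$ over $Q$, and put

$$e=H(x,|D^mu|),\qquad b=a^{1/q},\qquad J(x,y)=y^{1/p'}+b(x)\,y^{1/q'}\quad(y\ge0).$$

By (1), $b$ is bounded on $B$, and

$$b(x)\le C\big(b(y)+|x-y|^{\alpha/q}\big),\qquad \frac1p-\frac1q=\frac1{q'}-\frac1{p'}<\frac{\alpha}{nq}.\tag{6}$$

Also by (1), we can fix $\theta$ and $\mu>0$, depending only on the data, with

$$\max\Big\{\frac1p,\frac1{q'}\Big\}\le\theta<1,\qquad \frac{q/p-1}{\alpha}<\mu<\frac\theta n.\tag{7}$$

Then $1/p$, $1/q$, $1/p'$ and $1/q'$ are all at most $\theta$. Hence, for $y,z,t\ge0$ with $H(x,t)\le Cz$,

$$J(x,y)\,t\le C\big(y^{1/p'}z^{1/p}+y^{1/q'}z^{1/q}\big)\le C\max\{y,z\}^\theta\min\{y,z\}^{1-\theta}.\tag{8}$$

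We use the following facts; see [St, Chapters I and VI] and [GT, Section 7.8].

**(T1) Maximal theorem.** The uncentered Hardy–Littlewood maximal operator $M$ is of weak type $(1,1)$. It is bounded on $L^s(\mathbb R^n)$, uniformly for $s$ in compact subsets of $(1,\infty)$.

**(T2) Young's convolution inequality.** For $\gamma>0$ let $I_\gamma z(x)=\int_B|x-y|^{\gamma-n}|z(y)|\,dy$. Then $I_\gamma$ maps $L^s(B)$ into $L^t(B)$ whenever $s,t\ge1$ and $1/s-1/t<\gamma/n$.

**(T3) Poincaré inequalities.** If $z\in W^{1,1}(B)$, then $|z-\langle z\rangle_B|\le CI_1(Dz)$ a.e. in $B$. If $Q$ is a ball or cube of diameter $d$ and $v\in W^{m,1}(Q)$, there is a polynomial $P_Q$ of degree less than $m$ with

$$\langle|D^\ell(v-P_Q)|\rangle_Q\le Cd^{m-\ell}\langle|D^mv|\rangle_Q\qquad(0\le\ell\le m).$$

**(T4) Whitney covering.** Let $U\subset\mathbb R^n$ be bounded and open. For $x\in U$ put

$$\Delta_x=B\big(x,\,2\operatorname{dist}(x,U^c)\big).$$

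There is a locally finite cover of $U$ by open cubes $Q_i\subset U$, of diameters $d_i$ and overlap at most $C$, such that $Q_i\subset\Delta_x$ and $|\Delta_x|\le C|Q_i|$ whenever $x\in Q_i$. There are also $\psi_i\in C_c^\infty(Q_i)$ with $\sum_i\psi_i=1$ on $U$ and $|D^\ell\psi_i|\le Cd_i^{-\ell}$ for $0\le\ell\le m$.

## 3. Removing the lower-order terms

**Lemma 1.** *There is $\varepsilon_0\in(0,(1-\theta)/2]$, depending only on the data, with the following property. Let $0\le\kappa\le\varepsilon\le\varepsilon_0$, let $u$ satisfy (2), and suppose $e\in L^{1-\varepsilon}(B)$ and $f\in L^{1+\kappa}(B)$. Then there are a field $W\in L^1(B)$ and a function $0\le F\in L^{1+\kappa}(B)$ such that*

$$\int_BW\cdot D^m\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(B;\mathbb R^N),\tag{9}$$

$$|W|\le CJ(x,e+F),\qquad W\cdot D^mu\ge\nu e-C(e+F)^\theta F^{1-\theta},\tag{10}$$

$$H(x,|D^\ell u|)\le F\qquad(0\le\ell<m).\tag{11}$$

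*Proof.* We need the finitely many inequalities (12) and (13) below, together with $t_{r,m}>r'(1+\varepsilon)$. By (5), (6) and $t_{r,m}>r'$, they all hold strictly at $\varepsilon=0$. Choose $\varepsilon_0$ so that they hold for $0\le\varepsilon\le\varepsilon_0$.

*Lower derivatives.* For $z\in W^{1,1}(B)$, (T3) and (6) give

$$|z|\le CI_1(Dz)+|\langle z\rangle_B|,\qquad b|z|\le CI_1(bDz)+CI_{1+\alpha/q}(Dz)+b|\langle z\rangle_B|.$$

We have

$$p(1-\varepsilon)>1,\qquad\frac1{r(1-\varepsilon)}-\frac1{r(1+\varepsilon)}<\frac1n,\qquad\frac1{p(1-\varepsilon)}-\frac1{q(1+\varepsilon)}<\frac{1+\alpha/q}n.\tag{12}$$

So, by (T2), $H(\cdot,|Dz|)\in L^{1-\varepsilon}(B)$ implies $H(\cdot,|z|)\in L^{1+\varepsilon}(B)$. Downward induction gives $H(\cdot,|D^\ell u|)\in L^{1+\varepsilon}(B)$ for all $\ell<m$.

*Lower-order coefficients.* Abbreviate $A_\sigma(x)=A_\sigma(x,u(x),\dots,D^mu(x))$. Let $|\sigma|=\ell<m$ and $\gamma=m-\ell$. By (4) and Hölder's inequality, $|A_\sigma|\le\phi_p+b\phi_q$, where

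$$\phi_r=g_{r,\ell}\,e^{1/r'}+h_{r,\ell}\in L^{1/c_r}(B),\qquad c_r=\max\Big\{\frac1{s_{r,\ell}}+\frac1{r'(1-\varepsilon)},\ \frac1{t_{r,\ell}}\Big\}.$$

These exponents satisfy

$$c_r<1,\qquad c_r-\frac1{r'(1+\varepsilon)}<\frac\gamma n,\qquad c_q-\frac1{p'(1+\varepsilon)}<\frac{\gamma+\alpha/q}n.\tag{13}$$

In particular $A_\sigma\in L^1(B)$. By (6),

$$I_\gamma A_\sigma\le C\big(I_\gamma\phi_p+I_{\gamma+\alpha/q}\phi_q\big)+Cb\,I_\gamma\phi_q.\tag{14}$$

By (T2) and (13), the bracket lies in $L^{p'(1+\varepsilon)}(B)$ and $I_\gamma\phi_q\in L^{q'(1+\varepsilon)}(B)$.

For $\psi\in C_c^\infty(B)$ and a unit vector $\omega$, Taylor's formula gives

$$\psi(y)=\frac{(-1)^\gamma}{(\gamma-1)!}\int_0^\infty t^{\gamma-1}\,\partial_t^\gamma\big[\psi(y+t\omega)\big]\,dt.$$

Take $\psi=\partial^\sigma\varphi$ and average over $\omega$. With constants $C_\tau$ depending only on $n$ and $\tau$, we get

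$$\partial^\sigma\varphi(y)=\sum_{|\tau|=\gamma}C_\tau\int_B\frac{(x-y)^\tau}{|x-y|^n}\,\partial^{\sigma+\tau}\varphi(x)\,dx.$$

Fubini's theorem therefore yields a field $E$, independent of $\varphi$, with

$$\sum_{|\sigma|<m}\int_BA_\sigma\cdot\partial^\sigma\varphi=\int_BE\cdot D^m\varphi,\qquad|E|\le C\sum_{|\sigma|<m}I_{m-|\sigma|}A_\sigma.$$

By (14), $|E|\le E_p+bE_q$ with $0\le E_r\in L^{r'(1+\varepsilon)}(B)$. Set

$$W=(A_\sigma)_{|\sigma|=m}+E,\qquad F=f+\sum_r(E_r+h_{r,m})^{r'}+\sum_{\ell<m}H(x,|D^\ell u|).$$

Then $F\in L^{1+\kappa}(B)$, and (9) and (11) hold. Moreover $|E|\le J(x,F)$, and $|A_\sigma|\le J(x,e)+J(x,F)$ for $|\sigma|=m$. This gives the first inequality in (10). It also gives $W\in L^1(B)$, since $1/p'\le1/q'\le1-\varepsilon$. Finally, (3) gives

$$W\cdot D^mu\ge\nu e-\nu F-J(x,F)|D^mu|,$$

and the second inequality in (10) follows from (8). ∎

## 4. The classical truncation

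**Lemma 2.** *Let $v\in W^{m,1}(\mathbb R^n;\mathbb R^N)$ and let $U$ be bounded and open. There is $\tilde v\in W^{m,1}(\mathbb R^n;\mathbb R^N)$, smooth in $U$, such that:*

1. *$\tilde v=v$ and $D^m\tilde v=D^mv$ a.e. outside $U$;*
2. *$\tilde v(x)=0$ if $x\in U$ and $v=0$ on $\Delta_x$;*
3. *$|D^m\tilde v(x)|\le C\langle|D^mv|\rangle_{\Delta_x}$ for $x\in U$.*

*Proof.* With the notation of (T3) and (T4), put $P_i=P_{Q_i}$ and

$$\tilde v=v-\sum_i\psi_i(v-P_i).$$

By the Leibniz rule and (T3),

$$\|D^\ell(\psi_i(v-P_i))\|_{L^1}\le Cd_i^{m-\ell}\int_{Q_i}|D^mv|\qquad(0\le\ell\le m).$$

The diameters and the overlap are bounded, so the series converges absolutely in $W^{m,1}(\mathbb R^n)$. Its terms and their derivatives vanish outside $U$, which gives assertion 1.

In $U$ we have $\tilde v=\sum_i\psi_iP_i$. If $v=0$ on $Q_i$, then $P_i=0$ by (T3). This gives assertion 2.

Fix $x\in U$ and let $P=P_{\Delta_x}$. If $x\in Q_i$ and $\ell\le m$, the equivalence of norms on polynomials of degree less than $m$ and (T3) give

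$$|D^\ell(P_i-P)(x)|\le Cd_i^{-\ell}\big\langle|P_i-v|+|v-P|\big\rangle_{Q_i}\le Cd_i^{m-\ell}\langle|D^mv|\rangle_{\Delta_x}.$$

Since $\sum_i\psi_i=1$ in $U$ and $D^mP=0$, we have $D^m\tilde v(x)=\sum_iD^m\big(\psi_i(P_i-P)\big)(x)$. At most $C$ terms are nonzero, so the Leibniz rule gives assertion 3. ∎

## 5. Proof of the theorem

Let $0<\varepsilon\le\varepsilon_0$ and $0\le\kappa\le\varepsilon$. Assume $e\in L^{1-\varepsilon}(B)$ and $f\in L^{1+\kappa}(B)$, and take $W$ and $F$ from Lemma 1. For $k\ge1$ define

$$w(t)=\min\{t^\kappa,kt^{-\varepsilon}\},\qquad\Phi(t)=tw(t)=\min\{t^{1+\kappa},kt^{1-\varepsilon}\}.$$

The weight $w$ is locally Lipschitz on $(0,\infty)$, tends to $0$ at infinity, and satisfies

$$|w'(t)|\le\varepsilon\,\frac{w(t)}t\ \text{ a.e.},\qquad w(s)\le(t/s)^\varepsilon w(t)\quad(0<s\le t).\tag{15}$$

The function $\Phi$ is increasing, and $\Phi(2t)\le4\Phi(t)$. For $j=1,2,\dots$ put

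$$B_j=B(x_0,2R-R/j),\qquad X_j=\int_{B_j}\Phi(e).$$

The letter $K$ denotes constants $\ge1$ that may depend on everything fixed so far, including $u$, $B$ and $\varepsilon$, but **not on $j$, $k$ or the level $\lambda$** used below. We shall prove

$$X_j\le C_*\varepsilon\,X_{j+1}+Kj^K,\tag{16}$$

where $C_*$ depends only on the data.

This implies the theorem. Take $\varepsilon=\min\{\varepsilon_0,1/(2C_*)\}$. For fixed $k$, the sequence $X_j$ is bounded by $k\int_Be^{1-\varepsilon}$. Iterating (16) therefore gives

$$X_1\le K\sum_{j\ge1}2^{1-j}j^K<\infty.$$

The right side does not depend on $k$. Letting $k\to\infty$, monotone convergence gives $e\in L^{1+\kappa}(B(x_0,R))$.

It remains to prove (16). Fix $j$.

### Step 1. The test functions

Let $\rho_j=R/(2j(j+1))$, which is half the gap between $B_j$ and $B_{j+1}$. Choose $\eta\in C_c^\infty(B_{j+1})$ with $0\le\eta\le1$, $\eta=1$ on $B_j$, $\operatorname{dist}(\operatorname{supp}\eta,\partial B_{j+1})\ge\rho_j$, and $|D^\ell\eta|\le Kj^{2\ell}$ for $\ell\le m$.

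Put $v=\eta u$, extended by zero. By (11), for a suitable $K$,

$$D^mv=\eta D^mu+Z,\qquad H(x,|Z|)\le F_j:=Kj^{2mq}F.$$

Let $g=e+F_j$ on $B_{j+1}$ and $g=0$ elsewhere. Then $H(x,|D^mv|)\le Cg$ and $\int g^\theta\le Kj^K$.

For $\lambda>0$, the set $U_\lambda=\{M(g^\theta)>\lambda^\theta\}$ is open and bounded. Let $v_\lambda$ be the truncation of $v$ given by Lemma 2 with $U=U_\lambda$. For $x\in U_\lambda$, (T1) gives

$$|\Delta_x|\le2^n|U_\lambda|\le Kj^K\lambda^{-\theta}.$$

Since $0<\mu<\theta/n$, there is a threshold $\lambda_j\in[1,Kj^K]$ such that

$$\operatorname{radius}(\Delta_x)\le\lambda^{-\mu}\le\rho_j/2\qquad(\lambda\ge\lambda_j,\ x\in U_\lambda).\tag{17}$$

Let $\lambda\ge\lambda_j$. By (17) and assertions 1 and 2 of Lemma 2, $v_\lambda$ has compact support in $B_{j+1}$.

Now let $x\in U_\lambda\cap B_{j+1}$. The ball $\Delta_x$ contains a point outside $U_\lambda$, so $\langle g^\theta\rangle_{\Delta_x}\le\lambda^\theta$. Jensen's inequality then gives $\langle g^{1/r}\rangle_{\Delta_x}\le\lambda^{1/r}$. By assertion 3 of Lemma 2, (6) and (17),

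$$|D^mv_\lambda(x)|\le C\langle g^{1/p}\rangle_{\Delta_x}\le C\lambda^{1/p},$$

$$b(x)|D^mv_\lambda(x)|\le C\big\langle g^{1/q}+\lambda^{-\mu\alpha/q}g^{1/p}\big\rangle_{\Delta_x}\le C\lambda^{1/q}.$$

The last inequality uses $\lambda\ge1$ and $\mu\alpha/q>1/p-1/q$, which follows from (7). Thus

$$H(x,|D^mv_\lambda|)\le C\lambda\qquad\text{on }U_\lambda\cap B_{j+1}.\tag{18}$$

### Step 2. Testing and integrating over the level

From now on all $x$-integrals are restricted to $B_{j+1}$. Put

$$G=\max\big\{\lambda_j,\ M(g^\theta)^{1/\theta}\big\}.$$

Then $g\le G<\infty$ a.e., so $|W|\le CJ(x,G)$ on $B_{j+1}$ by (10). Also $U_\lambda=\{G>\lambda\}$ for $\lambda\ge\lambda_j$.

For such $\lambda$, the function $D^mv_\lambda$ is essentially bounded. On $U_\lambda$ this follows from (18), and off $U_\lambda$ we have $D^mv_\lambda=D^mv$ and $g\le\lambda$ a.e. Since $W\in L^1(B)$, mollification and dominated convergence allow $\varphi=v_\lambda$ in (9). By (18) and (8),

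$$\Big|\int_{\{G\le\lambda\}}W\cdot D^mv\Big|=\Big|\int_{\{G>\lambda\}}W\cdot D^mv_\lambda\Big|\le C\lambda^{1-\theta}\int_{\{G>\lambda\}}G^\theta.\tag{19}$$

We have $w(G)=-\int_G^\infty w'(\lambda)\,d\lambda$. By (8), (10) and (15),

$$|W||D^mv|\int_G^\infty|w'(\lambda)|\,d\lambda\le Cg\cdot kG^{-\varepsilon}\le Ck\,g^{1-\varepsilon}\in L^1.$$

So Fubini's theorem applies, and (19) and (15) give

$$\begin{aligned}
\Big|\int w(G)\,W\cdot D^mv\Big|
&=\Big|\int_{\lambda_j}^\infty w'(\lambda)\int_{\{G\le\lambda\}}W\cdot D^mv\,dx\,d\lambda\Big|\\
&\le C\varepsilon\int G^\theta\int_0^G\lambda^{-\theta}w(\lambda)\,d\lambda\,dx\\
&\le C\varepsilon\int G^{\theta+\varepsilon}w(G)\int_0^G\lambda^{-\theta-\varepsilon}\,d\lambda\,dx
\ \le\ C\varepsilon\int\Phi(G).
\end{aligned}\tag{20}$$

The last constant is independent of $\varepsilon$ because $1-\theta-\varepsilon\ge(1-\theta)/2$.

### Step 3. Coercivity

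We combine three inequalities that hold a.e. on $B_{j+1}$. First, $e\le G$, so (15) and the weighted arithmetic–geometric mean inequality give

$$\Phi(e)\le e^{1-\varepsilon}G^\varepsilon w(G)\le e\,w(G)+\varepsilon\Phi(G).$$

Second, $\eta D^mu=D^mv-Z$ and $F\le F_j\le G$, so (10) and (8) give

$$\nu\eta e\le W\cdot D^mv+CG^\theta F_j^{1-\theta}.$$

Third,

$$G^\theta F_j^{1-\theta}w(G)\le\varepsilon\Phi(G)+KF_j^{1+\kappa}.$$

This is clear where $F_j^{1-\theta}\le\varepsilon G^{1-\theta}$. Elsewhere $G\le KF_j$, and the left side is at most $\Phi(G)\le G^{1+\kappa}$.

Together, the three inequalities give

$$\eta\,\Phi(e)\le\nu^{-1}w(G)\,W\cdot D^mv+C\varepsilon\,\Phi(G)+KF_j^{1+\kappa}.$$

Integrating, and using (20) and $F\in L^{1+\kappa}(B)$, we obtain

$$X_j\le C\varepsilon\int\Phi(G)+Kj^K.\tag{21}$$

### Step 4. The maximal theorem

Write $g=g_1+g_2$, where $g_1=g$ on the set $\{\Phi(g)=g^{1+\kappa}\}$ and $g_1=0$ elsewhere. Then $\Phi(g)=g_1^{1+\kappa}+kg_2^{1-\varepsilon}$. With $G_i=M(g_i^\theta)^{1/\theta}$ we have $G\le\max\{\lambda_j,CG_1,CG_2\}$, so

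$$\Phi(G)\le\lambda_j^2+CG_1^{1+\kappa}+Ck\,G_2^{1-\varepsilon}.$$

Apply (T1) with the exponents $(1+\kappa)/\theta$ and $(1-\varepsilon)/\theta$. Both lie in the fixed interval $[\frac{1+\theta}{2\theta},\frac2\theta]\subset(1,\infty)$. Since $\Phi(g)\le4\Phi(e)+4F_j^{1+\kappa}$, we get

$$\int\Phi(G)\le Kj^K+C\int\Phi(g)\le Kj^K+CX_{j+1}.$$

Inserting this into (21) proves (16), and with it the theorem. ∎
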